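\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\begin{document}
\title{Exact spin of Abelian and non-Abelian quasiholes
on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Chern character of the bundle of Read--Rezayi states
with pinned quasiholes over any algebraic family of compact Riemann
surfaces, starting from the zero modes of the parent Hamiltonian.
The Moore--Read state is included, and the Halperin and unprojected
Jain states are also treated. The result gives the degeneracy and fixes
the quasihole spin as a rational number independent of the genus.
It is exact above an explicit number of electrons and uses no
screening hypothesis.
\end{abstract}
\maketitle

Particles in two dimensions can obey fractional statistics \cite{lm},
and the quasiparticles of the fractional quantum Hall effect are the
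standard example \cite{asw}. In the Moore--Read \cite{mr} and
Read--Rezayi (RR) \cite{rr} states the statistics is expected to be
non-Abelian. Such particles should also carry a fractional spin, which
couples to the curvature of the surface \cite{wz}.
Reference \cite{li} calculated this spin for the hierarchical states
from the braid relations on a surface of genus $g$. These relations
constrain only a phase, so they leave the spin undetermined by a
multiple of $1/[2(g-1)]$. A cluster argument was used to fix it for some
genera, and independence of the genus was assumed for the others.
References \cite{sphere,curved} studied the spin on the sphere and by
large-$N$ or field-theoretic methods on curved surfaces.
Reference \cite{read} treated non-Abelian quasiholes on the sphere
under a generalized screening hypothesis.
References \cite{ssr} related a microscopic spin to the statistics,
and Ref.~\cite{fa} evaluated it numerically for an RR state.
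Rigorous results in every genus are known for the Laughlin and
multilayer states \cite{kz,ad,dk,eum}. The closest to ours is
Ref.~\cite{dk}, which gives the Chern character of these Abelian states
when the quasiholes move on a fixed surface. The Jain and Moore--Read
states were mentioned but not treated in Ref.~\cite{kz}.

In this paper the spin is obtained from the many-electron wave
functions, with no ambiguity and no screening hypothesis. The main
result concerns the RR state at filling $k/m$, where $m=kM+2$.
A pinned quasihole of charge $t/m$ has the spin
\begin{equation}
S(t)=\frac{t^2}{2km}+h(t)-\frac{(M+2)t}{2m},\qquad
h(t)=\frac{l(k-l)}{2k(k+2)},
\label{main}
\end{equation}
where $l\equiv t \pmod k$ and $0\le l\le k$. This value is the
prediction of conformal field theory \cite{curved,read,ssr}.
Here it is proved, as part of a formula for the whole Chern character of
the zero modes when the quasiholes, the magnetic line bundle and the
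surface all vary. The formula also gives the degeneracy in every genus,
and a spin-statistics relation for the Berry flux. For $M=0$ and a fixed
surface, the link between such wave functions and the Verlinde formula
goes back to Refs.~\cite{sf,thad}. We first treat the Abelian states,
which are needed in the proof and can be compared with Ref.~\cite{li}.

Let us begin with the definition of the spin. Let $C$ be a compact
Riemann surface of genus $g$, and $L$ a holomorphic line bundle whose
degree $\Phi$ is the magnetic flux. The lowest Landau level is
$H^0(C,L)$. We pin $n$ quasiholes at distinct points $w_a$ and let
$(C,L,w_a)$ vary in an algebraic family over a smooth connected
quasi-projective base $B$. Our states are defined by linear conditions
that depend algebraically on the parameters. When their number $r$ is
constant they form a vector bundle $V$ on $B$. The integral of $c_1(V)$
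over a two-cycle is the Berry flux through it, traced over the states
and divided by $2\pi$.

We use rational cohomology and write the same letter for a line bundle
and its first Chern class. Let $\omega$ be the cotangent bundle of the
surfaces, $\mathbb E$ the bundle with fiber $H^0(C,\omega)$, and
$\lambda=c_1(\mathbb E)$. Let $\langle X,Y\rangle\in H^2(B)$ be the
integral of $XY$ over the surface. A moving point $w$ satisfies
$\langle X,w\rangle=w^*X$ and $\langle w,w\rangle=-w^*\omega$.
We put $\xi_a=w_a^*L$ and $\psi_a=w_a^*\omega$.
We say that the quasiholes have charges $Q_a$ and spins $S_a$ if,
in every family,
\begin{equation}
\ch V=r\exp\Big[\mu_0-\sum_a(Q_a\xi_a+S_a\psi_a)\Big].
\label{def}
\end{equation}
Here $\mu_0$ is a fixed linear combination of $\langle L,L\rangle$,
$\langle L,\omega\rangle$ and $\lambda$, and $Q_a,S_a$ depend only on
the type of the quasihole.

To see the meaning of Eq.~(\ref{def}), fix $C$ and $L$ with $g\ge1$,
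so that $\mu_0=0$. Let quasihole $a$ sweep out the surface. This cycle
$C_a$ meets each diagonal $w_a=w_b$ once. So does the torus $T_{ab}$ on
which $a$ and $b$ run along two loops that cross once. With suitable
orientations, $C_a-\sum_bT_{ab}$ can be joined along small circles into
a cycle $\Sigma_a$ on which no quasiholes meet. The classes $\xi$ and
$\psi$ vanish on $T_{ab}$, so
\begin{equation}
\frac1r\int_{\Sigma_a}c_1(V)=-Q_a\Phi-2(g-1)S_a .
\label{flux}
\end{equation}
For a single quasihole this also holds on the sphere.
The braid relations constrain the same combination modulo
integers \cite{li}. Equation (\ref{flux}) is an equality of rational
numbers. For $g\ne1$ it determines $Q_a$ and $S_a$ from two values
of $\Phi$.

We will need some facts from algebraic geometry. Pull-back along a
projective surjection $B'\to B$ of smooth varieties is injective on
rational cohomology, so we may always pass to $B'$. In particular we
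may assume that a marked point $w_1$ exists. If $n=0$ it carries a
trivial quasihole. For $N>2g$ the Abel map
$\gamma:S^NC\to\Pic^N$ is a bundle of projective spaces
$\mathbb P^{N-g}$.

Let $P=\prod_{i=1}^c\Pic^{N_i}$, fibered over $B$. Its vertical tangent
bundle is the sum of $c$ copies of $\mathbb E^*$. Since
$\mathbb E\oplus\mathbb E^*$ is flat, $\ch_{2j}\mathbb E=0$ for $j>0$,
and the Todd class of $\mathbb E^*$ is $e^{-\lambda/2}$. For a vector
bundle $G$ on $P$, the Grothendieck--Riemann--Roch theorem therefore
gives for the cohomology along the fibers
\begin{equation}
\sum_j(-1)^j\ch H^j(G)=e^{-c\lambda/2}\int_{P/B}\ch G .
\label{grr}
\end{equation}
Let $Z_i$ be the universal line bundle of degree $N_i$. Let $Y_i$ be a
rational combination of line bundles on the original family, also of
degree $N_i$, and put $X_i=Z_i-Y_i$. For any rational symmetric
matrix $A$,
\begin{equation}
\int_{P/B}\exp\Big[-\frac12\sum_{i,j}A_{ij}\langle X_i,X_j\rangle\Big]
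=(\det A)^g .
\label{gauss}
\end{equation}
Indeed, the $X_i$ have degree zero, so the exponent is unchanged if they
are shifted by classes from $P$. Let $J$ be the Jacobian and $b$ a
positive integer that clears the denominators. The bundles $bX_i$ define
a map $P\to J^c$ of degree $b^{2gc}$. The term of order $j$ in the
integral is thus $b^{2gc-2j}$ times the same term for $P=J^c$, $Y=0$.
Applying this to $J^c$ itself with $b=2$, we see that only $j=gc$
survives. That term is a number and can be evaluated on one fiber.
There the exponent is
$\sum_{\alpha=1}^g\sum_{i,j}A_{ij}\,dx^i_\alpha\wedge dy^j_\alpha$ in
symplectic coordinates of period one, which gives $(\det A)^g$.

Now we consider the Halperin states \cite{halp} with $c$ components.
Component $i$ has $N_i$ particles in holomorphic sections of a line
bundle $L_i$. The wave function vanishes to order at least
$K_{ij}\ge0$ when particles of components $i$ and $j$ meet, and has the
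exchange sign $(-1)^{K_{ii}}$ within component $i$. These wave functions
are the sections of a line bundle $\mathcal T$ on $\prod_iS^{N_i}C$.
If $Z_i$ now denotes the divisor of the particle positions, then
\begin{equation}
c_1(\mathcal T)=\sum_i\langle D_i,Z_i\rangle
-\frac12\sum_{i,j}K_{ij}\langle Z_i,Z_j\rangle,\qquad
D_i=L_i-\frac{K_{ii}}2\,\omega .
\label{c1}
\end{equation}
This is checked by writing $Z_i$ as a sum of points $z$ and using
$\langle z,z\rangle=-z^*\omega$. It follows that the degree of
$\mathcal T$ on the fibers of the $i$th Abel map is
\begin{equation}
\epsilon_i=\deg L_i-(g-1)K_{ii}-\sum_jK_{ij}N_j .
\label{eps}
\end{equation}

Suppose that $K$ is positive definite, $N_i>2g$, and the state is
filled, which means $\epsilon_i=0$. Then $\mathcal T$ descends to $P$.
With $X=Z-K^{-1}D$ its class is
$\frac12\sum K^{-1}_{ij}\langle D_i,D_j\rangle
-\frac12\sum K_{ij}\langle X_i,X_j\rangle$.
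It is ample on the fibers of $P$, so it has no higher cohomology there.
Equations (\ref{grr}) and (\ref{gauss}) yield
\begin{equation}
\ch V=(\det K)^g\exp\Big[\frac12\sum_{i,j}K^{-1}_{ij}
\langle D_i,D_j\rangle-\frac c2\lambda\Big].
\label{abel}
\end{equation}
On a fixed surface this reproduces the filled case of
Refs.~\cite{kz,ad,dk}. We now take
$L_i=L\omega^{-\sigma_i}(-\sum_aq_{ai}w_a)$. This places component $i$
in the Landau level $\sigma_i$ \cite{iengo}, with zeros of order
$q_{ai}\ge0$ at $w_a$. Expanding Eq.~(\ref{abel}) gives
Eq.~(\ref{def}), with
\begin{equation}
Q_a=\sum_i(K^{-1}q_a)_i,\qquad
S_a=\frac12q_a^TK^{-1}q_a-s^TK^{-1}q_a,\qquad
s_i=\frac{K_{ii}}2+\sigma_i .
\label{abelspin}
\end{equation}

Let us compare this with Ref.~\cite{li}. A chiral hierarchical lattice
has a basis $E_i$ with $E_i\cdot E_i=p_i>0$ and $E_i\cdot E_{i+1}=-1$,
the other products being zero. Here $p_1$ is odd and the other $p_i$ are
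even. In the basis $E_1+\dots+E_i$ its matrix is
$K_{ii}=p_1+\dots+p_i-2(i-1)$, with $K_{ij}=K_{ii}-1$ for $i<j$.
It is realized by a Halperin state with $\sigma_i=i-1$ \cite{hier}, for
which $s_i=(p_1+\dots+p_i)/2$. Let $\mathcal Q$ be the vector of the
quasihole in the dual lattice, and define $\Delta$ by
$\Delta\cdot E_i=p_i$. Equation (\ref{abelspin}) becomes
\begin{equation}
S=\tfrac12\mathcal Q\cdot\mathcal Q-\tfrac12\Delta\cdot\mathcal Q .
\label{hierspin}
\end{equation}
This is the expression found from the braid relations, with the
undetermined multiple of $1/[2(g-1)]$ equal to zero in every genus.
The final formula of Ref.~\cite{li} contains a further multiple of
$1/2$, which comes from giving the electron spin $1/2$. Our electrons
are polarized and are treated as scalars.

The components above are distinguishable. For the Jain
states \cite{jain} this can be avoided. Let $u$ be the derivative
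$\partial_z$ of the logarithm of the Hermitian metric of $L$ in a local
holomorphic frame. For constant curvature and field, the lowering
operator of the Landau levels \cite{iengo} is a multiple of
$\partial/\partial u$. The lowest $c$ levels thus consist of the
sections $\sum_{j<c}u^jf_j(z)$ with $f_j$ holomorphic. A change of frame
or coordinate acts on $u$ by a holomorphic affine map, in families too.
Hence these are the holomorphic sections of a bundle of rank $c$,
filtered by the degree in $u$ with quotients $L\omega^{-j}$.
We make $q_a$ holes in the top level by requiring $f_{c-1}$ to vanish
to order $q_a$ at $w_a$, and call the resulting bundle $\mathcal E$.
The unprojected Jain states at filling $c/(Mc+1)$, with $M$ even, are
the antisymmetric sections of $\mathcal E^{\boxtimes N}$ that are
divisible by $\prod_{i<j}(z_i-z_j)^M$.

Take $K_{ij}=\delta_{ij}+M$, $\sigma_i=i-1$ and
$q_{ai}=q_a\delta_{ic}$. Let $N=\sum N_i$, where the integers $N_i>2g$
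solve $\epsilon_i=0$. Filter the many-electron sheaf by the total degree
in $u$. Its graded pieces are sums of the bundles $\mathcal T$, one for
each distribution $N=\sum N_i'$, and by Eq.~(\ref{eps}) these have
$\epsilon_i=N_i-N_i'$. Unless all $N_i'=N_i$, some $i$ has
$-(N_i'-g)\le\epsilon_i<0$. A line bundle of such a degree on
$\mathbb P^{N_i'-g}$ has no cohomology at all. Only the piece
$N_i'=N_i$ remains, so the Jain bundle is isomorphic to the Halperin
bundle and obeys Eqs.~(\ref{abel}) and (\ref{abelspin}). One hole has
\begin{equation}
Q=\frac1{Mc+1},\qquad S=1-\frac c2-\frac{2M+c}{2(Mc+1)} .
\end{equation}
At filling $2/5$ the spin is $-3/5$.

Let us turn to the RR states, with $k\ge1$, $M\ge0$ and $m=kM+2$.
The zero modes of their parent Hamiltonian \cite{rr} are the holomorphic
sections of $L^{\boxtimes N}$ of the local form
$f\prod_{i<j}(z_i-z_j)^M$, where $f$ is symmetric and vanishes when
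$k+1$ coordinates coincide. A quasihole of type $l$ at $w$, with
$0\le l\le k$, is the condition that $f$ vanish when $k-l+1$ coordinates
equal $w$. A contact potential at $w$ imposes it. Type $0$ is trivial,
and type $k$ replaces $L$ by $L(-w)$. Type $t=l+k\rho$ means type $l$
for $L(-\rho w)$. We denote the space of these zero modes by $V$ or
$V_N(L)$, and define
\begin{equation}
\epsilon=k\Phi-mN-k(M+2)(g-1)-\sum_at_a,\qquad
N_0=\tfrac12k(k+1)(2g+n+2).
\end{equation}
We will show that \emph{if $\epsilon=0$ and $N\ge N_0$, the zero modes
form a vector bundle in every family, and $\ch V=re^\mu$}, where
\begin{subequations}
\label{rrch}
\begin{gather}
\mu=\frac k{2m}\langle D,D\rangle-\frac c2\lambda-\sum_ah(t_a)\psi_a,
\qquad D=L-\frac{M+2}2\,\omega-\sum_a\frac{t_a}k\,w_a,
\label{mu}\\
r=\Big(\frac m2\Big)^g\sum_{j=0}^k(-1)^{jd}\,
\chi_{0j}^{\,2-2g-n}\prod_a\chi_{l_aj},\qquad
\chi_{lj}=\sqrt{\frac2{k+2}}\,\sin\frac{\pi(l+1)(j+1)}{k+2}.
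\label{rank}
\end{gather}
\end{subequations}
From now on $c=3k/(k+2)$, and $d$ is the integer $(2N+\sum_al_a)/k$.
After changing $L$ we may assume $t_a=l_a$.

The proof has four steps. It uses three facts about the integrable
modules $H_l$ of $\widehat{sl}_2$ at level $k$, taken from Feigin and
Stoyanovsky \cite{fs}. Full proofs of (i) and (iii) are in
Refs.~\cite{clm,fjmmt}, and Refs.~\cite{aks} use this structure for the
RR states in genus zero. Let $I_{N,l}$ be the space of symmetric
polynomials in $N$ variables that vanish when $k+1$ variables coincide
and when $k-l+1$ variables are zero. Let $v_l$ be the highest vector of
$H_l$, let $e_j$ be the modes of the raising current, and put
$W_l=\mathbb C[e_{-1},e_{-2},\dots]v_l$.

(i) The relations of $W_l$ are generated by $e_{-1}^{k-l+1}$ and the
coefficients of $(\sum_{j\ge0}e_{-j-1}z^j)^{k+1}$. Thus $I_{N,l}$ is the
graded dual of its part of degree $N$. The vector
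$e_{-j_1-1}\cdots e_{-j_N-1}v_l$ extracts the coefficient of
$z_1^{j_1}\cdots z_N^{j_N}$.

(ii) The spectral flow $T:H_l\to H_{k-l}$ is a bijection with
$Te_jT^{-1}=e_{j+1}$ and $T^{-1}v_{k-l}\propto e_{-1}^{k-l}v_l$.
The vector $T^bv_l$ is, up to a factor, the only one of lowest energy
with weight $l-kb$. Its energy, the eigenvalue of the Virasoro zero
mode, is $h(l)+(kb-l)^2/4k$. The spaces
$T^bW_l\subset T^{b+2}W_l\subset\cdots$ exhaust their module.

(iii) Order the partitions of $N$ lexicographically. A partition with
$N_i$ parts equal to $i$, for $i\le k$, defines a specialization of the
variables into $N_i$ clusters of size $i$. Apply it to the elements of
$I_{N,l}$ killed by all higher specializations. The image consists of
\emph{all} polynomials, symmetric in the clusters of each size, that
vanish to order at least $2\min(i,j)$ when clusters of sizes $i$ and $j$
meet, and to order at least $\max(0,i-k+l)$ when a cluster of size $i$
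is at zero.

The first step concerns overfilled states. Let $\mathcal I$ be the sheaf
of local zero modes on $S^NC$, so that $V=H^0(\mathcal I)$. We claim
that
\begin{equation}
\gamma_*\mathcal I=R^1\gamma_*\mathcal I=0
\qquad\text{if }\epsilon<0\text{ and }N\ge N_0,
\label{vanish}
\end{equation}
even if there are as many as $n+2$ marked points. Near any divisor,
$S^NC$ is a product of symmetric powers of discs, and $\mathcal I$ is
generated by products of elements of the spaces $I_{N',l}$. The
lexicographic order is preserved by union with a fixed partition.
So (iii) filters $\mathcal I$, with one quotient for each partition.
This quotient is the direct image of the Halperin line bundle on
$\prod_iS^{N_i}C$ with
\begin{equation}
K_{ij}=2\min(i,j)+Mij,\qquad
L_i=L^i\omega^{Mi(i-1)/2}\Big(-\sum_a\max(0,i-k+l_a)\,w_a\Big).
\end{equation}
Put $G_{ij}=\min(i,j)-ij/k$, so that $0\le G_{ij}\le G_{ii}$.
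Equation (\ref{eps}) becomes
\begin{equation}
\epsilon_i=\frac ik\,\epsilon+\sum_aG_{i,k-l_a}-2\sum_jG_{ij}N_j
\le\frac ik\,\epsilon+G_{ii}(n+2-2N_i).
\end{equation}
Since $\sum iN_i\ge N_0$, some $i$ has $N_i\ge2g+n+2$, and then
$\epsilon_i<0$. The map to $\Pic^N$ factors through the $i$th Abel map.
The fibers of the latter are projective spaces of dimension at least
two, on which a negative line bundle has neither $H^0$ nor $H^1$.
The Leray spectral sequence gives Eq.~(\ref{vanish}) for each quotient,
and hence for $\mathcal I$.

The second step shows that a cluster of $k$ electrons can be removed
without changing the space of states. Let $\epsilon=0$ and
$\mathcal F=\gamma_*\mathcal I$. Take any point $p$, with a local
coordinate centered there. Let $l$ be its type, which is zero if $p$ is
unmarked. The map $f\mapsto f(0,\dots,0,y)/\prod_jy_j$, with $k-l$
zeros, is by (i) and (ii) the transpose of the injection
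$T^{-1}:W_{k-l}\to W_l$. For $l=k$ it is bijective. For $l<k$ it gives
the exact sequence (compare Ref.~\cite{cap})
\begin{equation}
0\to I_{N,l+1}\to I_{N,l}\to I_{N-k+l,\,k-l}\to0 ,
\label{half}
\end{equation}
and hence an exact sequence of sheaves on $S^NC$. The kernel has
$\epsilon=-1$. The quotient is the sheaf of $N-k+l$ electrons in
$L(-[M(k-l)+1]p)$ with type $k-l$ at $p$, and it has $\epsilon=0$.
By Eq.~(\ref{vanish}) the map is an isomorphism on $\mathcal F$.
Applying it twice, we obtain for $N\ge N_0$
\begin{equation}
\tau_{kp}^*\mathcal F_{N+k}(L)\cong\mathcal F_N(L(-mp)),\qquad
V_{N+k}(L)\cong V_N(L(-mp)),
\label{remove}
\end{equation}
where $\tau$ denotes translation in the Picard group.

The composite map extracts the coefficient of $z_1\cdots z_l$ from the
first $k$ variables, and divides it by $\prod_jy_j^2$. By the quasihole
condition, this monomial and its permutations are the only ones of
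degree at most $l$ in these variables. Up to a nonzero factor, the map
is therefore the value at $z=p$ of the holomorphic function
\begin{equation}
\frac{f(z,\dots,z,y)}{\prod_j(z-y_j)^2\,\prod_a(z-w_a)^{l_a}} ,
\end{equation}
in which $z$ is repeated $k$ times. This makes sense in a family, even
if $p$ meets the $w_a$. The right side of the second isomorphism in
Eq.~(\ref{remove}) is then tensored with
$p^*[L^k\omega^{Mk(k-1)/2}(-\sum l_aw_a)]$, whose class is
\begin{equation}
p^*\Big(kD+\frac{km}2\,\omega\Big)
=\frac k{2m}\big[\langle D,D\rangle-\langle D-mp,D-mp\rangle\big].
\end{equation}
This is exactly the change in $\mu$. Equation (\ref{rank}) is unchanged,
because $d$ changes by two. So we may add clusters when proving
Eq.~(\ref{rrch}). We may also twist $L$ by a line bundle from $B$.
This twists $V$ by its $N$th power, in agreement with $\deg D=mN/k$.

The third step is the case $M=0$, where we follow the idea of
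Ref.~\cite{sf}. Every line bundle of degree $g$ is effective, and
doubling is onto on $J$. Each surface therefore has points
$p_1,\dots,p_g$ such that $L(2\sum p_i)\cong\omega(\sum d_aw_a)$, where
$d_a=1$ for $a\ge2$ and $d_1$ is fixed by the degree. These $g$-tuples
form a variety that is projective over $B$. We pass to a resolution of a
component that maps onto $B$. By the second step we may then assume
\begin{equation}
L=\omega\Big(\sum_ad_aw_a\Big),\qquad
\sum_ad_a=d,\qquad \sum_a(l_a-kd_a)=-2N .
\label{special}
\end{equation}
At $w_1$ we put the module $H$ that contains $v=T^{d_1}v_{l_1}$. At each
other $w_a$ we put the irreducible $sl_2$ module of highest weight
$k-l_a$, whose lowest vector is $Tv_{l_a}$. Let $U$ be the product of
these finite modules, and $O$ the ring of regular functions on
$C\setminus w_1$. The functionals on $H\otimes U$ that are killed by
$sl_2\otimes O$ form the space $\mathcal B$ of conformal
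blocks \cite{tuy}.

The subspace $T^{d_1}W_{l_1}\otimes U$ is a quotient of the polynomial
ring in the $e_j$ with $j<d_1$ and one raising operator $e^{(a)}$ for
each $a\ge2$. By Eq.~(\ref{special}), its part of weight zero is its part
of degree $N$. The span of the generators modulo $e\otimes O$ is
$H^1(C,\mathcal O(-\sum d_aw_a))$, which is dual to $H^0(C,L)$.
Under this duality the $e_j$ give the Taylor coefficients of a section
at $w_1$, and $e^{(a)}$ gives its value at $w_a$. A functional of weight
zero on this subspace that is killed by $e\otimes O$ is thus a symmetric
element of $H^0(C,L)^{\otimes N}$ that satisfies the relations. These
are the relations in (i), together with $(e^{(a)})^{k-l_a+1}=0$.
By analytic continuation from $w_1$, they are exactly the conditions
that define $V_N(L)$.

The restriction of functionals from $T^{d_1+2}W_{l_1}$ to
$T^{d_1}W_{l_1}$ is the isomorphism (\ref{remove}) at $p=w_1$.
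By (ii), $V$ is therefore the space of all functionals $\phi$ of weight
zero on $H\otimes U$ that are killed by $e\otimes O$.
Now $H\otimes U$ is a sum of finite-dimensional $sl_2$ modules. In a
nontrivial irreducible one, every vector of weight zero lies in the
image of $e$. Hence $\phi$ is $sl_2$ invariant. Its annihilator is a Lie
algebra containing $sl_2$ and $e\otimes O$, so it is all of
$sl_2\otimes O$. Thus $V\cong\mathcal B$. The label at $w_a$ is $l_a$
for even $d_a$ and $k-l_a$ for odd $d_a$. Since
$\chi_{k-l,j}=(-1)^j\chi_{lj}$, the Verlinde formula \cite{tuy} gives
Eq.~(\ref{rank}).

Over a family of smooth pointed curves it is known that
\begin{equation}
\ch\mathcal B=r\exp\Big[-\frac c2\lambda-\sum_a\eta_a\psi_a\Big],
\label{blocks}
\end{equation}
where $\eta_a$ is the conformal weight of the label at $w_a$
\cite{chb}. (It is usually stated for the dual bundle. For $k=1$ the
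signs can be checked against Eq.~(\ref{abel}). In the unstable cases
$g=0$, $n\le2$, the bundle $\mathcal B$ is trivial, and if $r\ne0$ the
exponent vanishes, since $\psi_1+\psi_2=0$ for two points.)
Our isomorphism depends linearly on $v$. Let $v$ have energy
$\eta_1+\delta$. By its uniqueness in (ii), a change of the coordinate
at $w_1$ only rescales it, and it spans the line bundle
$w_1^*\omega^{-\delta}$. Hence
$V\cong\mathcal B\otimes w_1^*\omega^{-\delta}$. So $\ch V$ is given by
Eq.~(\ref{blocks}) with every $\eta_a$ replaced by the energy
$h(l_a)+(kd_a-l_a)^2/4k$ of $T^{d_a}v_{l_a}$. This is Eq.~(\ref{mu}),
because $D=\sum_a(d_a-l_a/k)w_a$.

The fourth step attaches the factor $\prod(z_i-z_j)^M$ with $M>0$.
On a surface with handles this changes the number of states.
Write $L=L'L''$ with $L''=\mathcal O(M(N+g-1)w_1)$. Let $\mathcal F$ be
the sheaf for $L'$ and $M=0$. Let $\mathcal T$ be the Laughlin line
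bundle on $\Pic^N$ for $L''$ and $K=M$. On one surface,
$V=H^0(\mathcal F\otimes\mathcal T)$. For $x\in J$, let $P_x$ be the flat
line bundle on $\Pic^N$ that pulls back to $x^{\boxtimes N}$.
Comparing Eq.~(\ref{remove}) at two points $p$ and $p'$ gives
\begin{equation}
\tau_{kx}^*\mathcal F\cong\mathcal F\otimes P_x^{-2}
\label{semi}
\end{equation}
for $x=\mathcal O(p-p')$. These elements generate $J$, so
Eq.~(\ref{semi}) holds for all $x$. Every translate of $\mathcal F$ is
thus a twist of it by a line bundle. It follows that $\mathcal F$ is
locally free and semihomogeneous in the sense of Ref.~\cite{mukai}.
(Verlinde bundles are known to have this property \cite{oprea}.)
The ample bundle $\Theta$ of the case $K=1$ satisfies
$\tau_x^*\Theta\cong\Theta\otimes P_x^{-1}$, as is seen by removing one
electron. Taking determinants in Eq.~(\ref{semi}), we find that
$c_1(\mathcal F)$ is $(2/k)\Theta$ times the rank. After an isogeny, a
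semihomogeneous bundle is an iterated extension of line bundles of one
class \cite{mukai}. Here they are ample, so $\mathcal F\otimes P_x$ has
no higher cohomology.

Let $V'$ and $V''$ be the bundles on $J$ with fibers
$H^0(\mathcal F\otimes P_x)$ and $H^0(\mathcal T\otimes P_x^{-1})$.
They are the $M=0$ states for $L'x$ and the Laughlin states for
$L''x^{-1}$. Multiplication of wave functions maps $V'\otimes V''$ to
the constant bundle $V$. We use the argument behind Mukai's convolution
formula \cite{fm}. Consider the bundle
$(\mathcal F\otimes P_x)\boxtimes(\mathcal T\otimes P_x^{-1})$ on
$\Pic^N\times\Pic^N\times J$. Its only direct image on $J$ is
$V'\otimes V''$. The Poincar\'e bundle has only a $g$th direct image,
which is a skyscraper of length one at the origin \cite{fm}. So the only
direct image of our bundle on $\Pic^N\times\Pic^N$ is in degree $g$.
Restriction to the diagonal identifies it with
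$\mathcal F\otimes\mathcal T\otimes H^g(J,\mathcal O)$. Hence
$V'\otimes V''$ has cohomology only in degree $g$, and multiplication
induces
\begin{equation}
H^g(J,V'\otimes V'')\cong V\otimes H^g(J,\mathcal O).
\label{conv}
\end{equation}
The dimension of $V$ is therefore, up to sign, an Euler characteristic,
and is constant. Multiplication is defined in families, so
Eq.~(\ref{conv}) is an isomorphism of bundles on $B$. The last factor
has the class $-\lambda$.

The third step and Eq.~(\ref{abel}), applied over the family of
Jacobians, give $\ch V'$ and $\ch V''$. The ranks are $r_0$ and $M^g$,
where $r_0$ is Eq.~(\ref{rank}) at $M=0$. Let $X$ be the universal
bundle of degree zero, and put $D''=L''-M\omega/2$ and $D'=D-D''$.
The quadratic terms in the two exponents add up to
\begin{equation}
\frac k4\langle D'+X,D'+X\rangle+\frac1{2M}\langle D''-X,D''-X\rangle
=\frac k{2m}\langle D,D\rangle+\frac m{4M}\langle X-Y,X-Y\rangle,
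\end{equation}
where $Y=(2D''-kMD')/m$ has degree zero. Equations (\ref{grr}) and
(\ref{gauss}), with one Jacobian and $A=-m/2M$, now give
\begin{equation}
(-1)^ge^{-\lambda}\ch V
=e^{-\lambda/2}\,r_0M^g\Big(-\frac m{2M}\Big)^ge^{\mu-\lambda/2}.
\end{equation}
Thus $\ch V=(m/2)^gr_0e^\mu$, and Eq.~(\ref{rrch}) is proved.

Expanding $\langle D,D\rangle$ in Eq.~(\ref{mu}) gives Eq.~(\ref{def}),
with $Q_a=t_a/m$ and the spin (\ref{main}). The elementary quasihole has
$S=-1/4$ in the Moore--Read state at filling $1/2$, and $S=-1/5$ in the
$k=3$ state at filling $3/5$. For $k=2$ and $n=0$, Eq.~(\ref{rank})
becomes $(M+1)^g2^{g-1}[2^g+(-1)^N]$, the degeneracy expected from
pairing and from conformal field theory \cite{degen}.
For odd $M$, particle-hole conjugation replaces $V$ by
$V^*\otimes\det H^0(C,L)$ and so reverses $Q_a$ and $S_a$. This covers
the conjugate states, such as the anti-Pfaffian.

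Let us now relate the spin to the statistics. We fix $C$ and $L$ with
$g\ge2$, and let $w_a$ and $w_b$ tend to a point $w$. Put
$\alpha=k-l_a$ and $\beta=k-l_b$. Let the monomial $x^iy^j$ stand for
$f$ with $i$ coordinates at $w_a$ and $j$ at $w_b$. The quasihole
conditions say that $x^{\alpha+1}=y^{\beta+1}=0$. The quotient of
$\mathbb C[x,y]$ by these relations is a product of two $sl_2$ modules,
with raising operator $y-x$ (compare the fusion product of
Ref.~\cite{fl}). If $2i+j>\alpha+\beta$, multiplication by
$(y-x)^{j+1}$ therefore maps degree $i-1$ onto degree $i+j$.
Then $x^i(y-x)^j$ is a multiple of $(y-x)^{j+1}$ and is of order
$(w_b-w_a)^{j+1}$. Dividing by $(w_b-w_a)^j$, we find that in any limit
of zero modes the Taylor coefficient at $w$ with $i$ exponents zero and
$j$ exponents one vanishes.

Consider all zero modes that have this property for
$2i+j>\alpha+\beta$, vanish when $\min(\alpha,\beta)+1$ coordinates
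equal $w$, and obey the conditions at the other quasiholes. Filter them
by the largest number $i$ of coordinates that can equal $w$ without $f$
vanishing. By Eq.~(\ref{vanish}), $i\ge k-l_a-l_b$. The label
$j=\alpha+\beta-2i$ thus runs in steps of two from $|l_a-l_b|$ to
$\min(l_a+l_b,2k-l_a-l_b)$, which is the fusion rule at level $k$.
Setting $i$ coordinates equal to $w$ embeds the $i$th quotient in the
space $V^{(i)}$ of $N-i$ electrons with type $t_a+t_b+mi$ at $w$.
Equation (\ref{rrch}) applies to $V^{(i)}$, with the label $k-j$ at $w$
and with $d$ lowered by one. Since
$\sum_j\chi_{jp}=\chi_{l_ap}\chi_{l_bp}/\chi_{0p}$, the ranks $r_i$ of
these spaces add up to $r$.

Every limit of $V$ has dimension $r$ and lies in the filtered space.
So the limit is unique and all the embeddings are isomorphisms. Hence
$V$ extends continuously, and therefore holomorphically, to the
configurations in which one pair of quasiholes coincides. On the
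diagonal its quotients are
$V^{(i)}\otimes w^*(L^i\omega^{Mi(i-1)/2})$. The fusion channel $i$
thus has charge $Q_a+Q_b$ and spin
$S^{(i)}=S(t_a+t_b+mi)-Mi(i-1)/2$.

On this larger space $c_1(V)/r$ can differ from its value in
Eq.~(\ref{def}) only by multiples of the diagonals. We call the
coefficients $\bar\theta_{ab}/\pi$. The class of a diagonal restricts on
that diagonal to $-w^*\omega$, which is nonzero for $g\ge2$, as the
cycle in Eq.~(\ref{flux}) shows. Comparing with the quotients just
found, we obtain
\begin{equation}
\frac{\bar\theta_{ab}}\pi=\sum_i\frac{r_i}r\big(S^{(i)}-S_a-S_b\big),
\qquad
\frac1r\int_{C_a}c_1(V)
=\sum_{b\ne a}\frac{\bar\theta_{ab}}\pi-Q_a\Phi-2(g-1)S_a .
\label{stat}
\end{equation}
The second equation is the non-Abelian counterpart of the braid
constraint of Ref.~\cite{li}, with $\bar\theta_{ab}$ in the place of the
mutual statistics. The first is the spin-statistics relation of
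Refs.~\cite{ssr}, averaged over the fusion channels, here as an exact
statement about Berry flux. For two elementary Moore--Read quasiholes at
filling $1/2$, the two channels give $S^{(i)}-S_a-S_b=0$ and $1/2$.

The part of Eq.~(\ref{mu}) that does not involve the quasiholes can be
compared with the effective Lagrangian. By Mumford's relation
$\langle\omega,\omega\rangle=12\lambda$, it is
\begin{equation}
\mu_0=\frac\nu2\langle L-\bar s\omega,L-\bar s\omega\rangle
-\frac c{24}\langle\omega,\omega\rangle,\qquad
\nu=\frac km,\quad \bar s=\frac{M+2}2,\quad c=\frac{3k}{k+2}.
\end{equation}
These are the coefficients predicted for the Chern--Simons, Wen--Zee and
gravitational terms \cite{wz,grav}. The exponential form of $\ch V$ also
shows that the RR and Jain states pass the test for topological states
proposed in Ref.~\cite{kz}.

In summary, the degeneracy and the quasihole spin of the RR, Halperin
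and unprojected Jain states follow exactly from their wave functions,
and the spin does not depend on the genus. The results concern Berry
fluxes through closed cycles. They do not give the Berry curvature point
by point, or the holonomy of a single braid. On the torus the formulas
hold, but $\psi_a=\lambda=0$ in rational cohomology, so no such flux
measures the spin there. We have not treated quasielectrons, projected
Jain states, or general hierarchical states with an indefinite matrix,
and we have not tried to optimize $N_0$.

\end{document}
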